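# The perfect trace isomorphism for all reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löwit proved that the torus-equivariant mod $p$ K-theory of a perfect affine Schubert variety for $GL_n$ is the ring of functions on its fixed-point scheme. We extend this to all reductive groups and all parahoric levels, in equal and mixed characteristic. In equal characteristic we also allow equivariance under the reductive group itself and under its jet groups with loop rotation. These results follow from a general criterion, which for tori is necessary and sufficient. We also prove Löwit's two conjectures, equivariant proper excision and $K^G=KH^G$, for all linearized quasi-projective actions.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p>0$. A *perfect group* $G$ is the perfection of a smooth affine $k$-group $G_0$. A *$G$-variety* is a $G$-scheme isomorphic to a stable locally closed perfect subscheme of $\mathbb P(V)^{\rm perf}$, where $V$ is a finite-dimensional representation of $G$. It may be reducible. It is *projective* if it is closed in $\mathbb P(V)^{\rm perf}$.

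Let $K^G(X)$ and $HH^G(X)$ be the nonconnective K-theory and the $k$-linear Hochschild homology of $\operatorname{Perf}([X/G])$. Put
$$KH^G(X)=|K^G(X\times\Delta^\bullet)|,\qquad K^G(X;k)=K^G(X)\otimes_{K(k)}k .$$
Since $K(k)/p=\mathbb F_p$, we have $K^G(X;k)=(K^G(X)/p)\otimes_{\mathbb F_p}k$.

Let $\operatorname{Fix}_GX=\{(g,x):gx=x\}$. The *trace* is the Dennis trace followed by the standard comparison map $\varkappa$, recalled in §3:
$$\operatorname{tr}_G:\ K^G(X;k)\longrightarrow HH^G(X)\xrightarrow{\ \varkappa\ }R\Gamma([\operatorname{Fix}_GX/G],\mathcal O).$$
It sends the class of a perfect complex $P$ to the function $(g,x)\mapsto\operatorname{tr}(g\mid P_x)$.

### Previously known results

Löwit [L1] considered $k=\mathbb F_p$, the diagonal torus $T$ of $GL_n$, and an affine Schubert variety $X$ in the perfect or Witt vector affine Grassmannian of $GL_n$. He proved that $\operatorname{tr}_T$ is an equivalence, that both sides lie in degree zero, and that $K^T(X)\simeq KH^T(X)$. He also proved the trace isomorphism for proper toric varieties, and proper excision for torus actions.

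For other groups, he conjectured proper excision and $K^G\simeq KH^G$, and asked whether $\varkappa$ is an equivalence. He expected $GL_n$- and $L^+GL_n$-equivariant versions of his theorem. The obstacle is that perfect complexes on $[X/G]$ need not be compact in characteristic $p$.

Without a group action, the two conjectures are known [KM, AMM]. Descent theorems for stacks, such as [HK], assume linearly reductive stabilizers. The later paper [L2] treats truncating invariants without perfection, for linearly reductive groups, and its Schubert varieties are of type A. The paper [L3] treats all types for complex topological K-theory, and records the algebraic comparison only in type A. I know of no results beyond these.

### New results

Let $F$ be a complete discretely valued field, of either characteristic, with residue field $k$. Let $\mathbf G$ be a connected reductive $F$-group. Assume that $\mathbf G$ is split or that $k=\bar k$. In the perfect loop group $L\mathbf G$, let $T\subset I\subset\mathcal P$ be a split maximal torus of an Iwahori subgroup, that Iwahori subgroup, and any parahoric containing it.

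**Theorem A.** *Let $X$ be a finite union of Schubert varieties in $L\mathbf G/\mathcal P$.*

1. *The trace $\operatorname{tr}_T$ is an equivalence, both sides lie in degree zero, and $K^T(X)\simeq KH^T(X)$. Moreover $K_0^T(X)\otimes_{\mathbb Z}k\cong\mathcal O(\operatorname{Fix}_TX)^T$.*
2. *Suppose $F=k((z))$, $\mathbf G=G_0\otimes_kF$ with $G_0$ split, and $X$ is $L^+G$-stable. Let $L^hG$ be a jet group through which $L^+G$ acts. Then (1) also holds with $T$ replaced by any of*
$$G,\qquad T\times\mathbb G_m^{\rm rot},\qquad G\times\mathbb G_m^{\rm rot},\qquad L^hG\rtimes\mathbb G_m^{\rm rot}.$$
*Furthermore $K^{L^hG}(X)\simeq K^G(X)$.*
3. *In the situation of (2), $K_0^G(X)\otimes k\cong(K_0^T(X)\otimes k)^W$, where $W$ is the Weyl group. If $G_0$ has simply connected derived group and $\mathfrak s\subset G$ is a Steinberg section, this ring is also $\mathcal O(\mathfrak s\times_G\operatorname{Fix}_GX)$.*

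There is no restriction on $p$.

Call a connected perfect group $H$ *contracting* if $H_0$ has a Borel subgroup $B_0=T_0\ltimes N_0$ over $k$, with $T_0$ split, such that some cocharacter of $T_0$ has only positive weights on $\operatorname{Lie}N_0$. Split reductive groups and their parabolic subgroups are contracting. For $t\in T(\bar k)$ of finite order, the fixed locus $X^t$ is defined over $k$, because the subgroup generated by $t$ is.

**Theorem B.** *Let $H$ be contracting and let $X$ be a projective $H$-variety. Suppose that the non-equivariant trace $K(X^t;k)\to R\Gamma(X^t,\mathcal O)$ is an equivalence for every $t\in T(\bar k)$ of finite order. Then $\operatorname{tr}_H$ is an equivalence. If also $H^{>0}(X^t,\mathcal O)=0$ for all such $t$, both sides lie in degree zero. For $H=T$, the hypothesis on the non-equivariant traces is also necessary.*

For example, over $\bar k$ the trace is an equivalence for every projective spherical variety (Corollary 7.2).

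An *abstract blow-up square* of $G$-varieties consists of a perfectly proper map $f:Y\to X$, a closed subvariety $Z\subset X$ such that $f$ is an isomorphism over $X\setminus Z$, and $Z'=f^{-1}Z$.

**Theorem C.** *Let $G$ be any perfect group and let $X$ be any $G$-variety.*

1. *Every localizing invariant sends abstract blow-up squares of $G$-varieties to cartesian squares.*
2. *The map $K^G(X)\to KH^G(X)$ is an equivalence.*
3. *The map $\varkappa$ is an equivalence.*

Löwit's conjectures are stated without a quasi-projectivity hypothesis. I do not prove them for actions that admit no equivariant embedding in a projective space.

**Method and credit.** The main new step is Proposition 3.1, which embeds all bounded complexes in $\operatorname{Ind}\operatorname{Perf}$, compatibly with pullback and pushforward. It is modelled on the corresponding property of ind-coherent sheaves [GR]. It makes Tamme's excision criterion applicable, as that criterion was used in [KM, L1]. Section 4 adapts the method of killing classes by modifications from [KST]. The compact supports of §5 follow Gillet–Soulé [GS]. Stratifying by stabilizers is classical; see [VV], and [L3] for a topological counterpart.

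## 2. Conventions and standard facts

Pullbacks, pushforwards and tensor products of complexes are derived. A *stratification* is a finite filtration by closed stable subsets, and its *strata* are the successive differences.

For a $k$-scheme $X_0$ of finite type, let $X_n$ be its $n$-th inverse Frobenius twist, so that its perfection is $X=\lim X_n$. Every finite-dimensional representation of $G$ factors through some $G_n$. After replacing $G_0$ by such a $G_n$, a given $G$-variety therefore has a reduced $G_0$-quasi-projective model.

An *auxiliary scheme* is a smooth $G_n$-quasi-projective $k$-scheme, for some $n$. Auxiliary schemes are **not** perfected.

**(F1)** For perfect rings $B\leftarrow A\to C$, the complex $B\otimes_AC$ is discrete [BS, Lemma 3.16]. Thus base change holds for all cartesian squares of perfect varieties, and $j^*j_*\simeq\mathrm{id}$ for immersions $j$. This persists after taking the product with an auxiliary scheme.

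**(F2)** In an abstract blow-up square, $\mathcal O_X$ is the homotopy pullback of the direct images of $\mathcal O_Y$ and $\mathcal O_Z$ over that of $\mathcal O_{Z'}$ [BS, Lemma 4.6].

**(F3)** A universal homeomorphism of perfect schemes is an isomorphism. Functions descend along perfections of proper surjections [BS, Lemma 3.8, Theorem 4.1].

**(F4)** Consider a tower of affine group schemes $\Gamma_n$ acting on quasi-compact separated schemes $Y_n$, with affine transition maps. Then
$$\operatorname{Perf}([\lim Y_n/\lim\Gamma_n])=\operatorname{colim}\operatorname{Perf}([Y_n/\Gamma_n]).$$
For schemes this is [TT, 3.20]. The equivariant case follows because descent data for complexes of bounded Tor-amplitude involve only finitely many terms of $\Gamma_n^\bullet\times Y_n$.

**(F5)** If $P$ is perfect on such a quotient $[Y/\Gamma]$, then $\operatorname{Hom}(P,-)$ commutes with filtered colimits of uniformly bounded complexes. Indeed, it is the totalization of $R\Gamma(\Gamma^\bullet\times Y,P^\vee\otimes-)$, and only finitely many terms contribute in each degree.

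**(F6)** For a vector bundle of rank $r+1$, any $r+1$ consecutive twists $\mathcal O(j)$ give a semiorthogonal decomposition of $\operatorname{Perf}$ of its projectivization into copies of $\operatorname{Perf}$ of the base [Kh, Theorem 3.3].

**(F7)** The following results go back to Rosenlicht; see [Br, Theorem 1, Corollary 4, Lemma 2.1].

- A homogeneous variety under a split solvable group is isomorphic to $\mathbb A^a\times\mathbb G_m^b$.
- An integral variety with a nontrivial $\mathbb G_a$-action has a nonempty stable open subset of the form $\mathbb A^1\times Y$.
- In a split solvable group $T_0\ltimes N_0$, there is a chain $1=N^0\subset\dots\subset N^m=N_0$ of normal subgroups with successive quotients $\mathbb G_a$.

Smooth connected unipotent groups over $k$ are split, since $k$ is perfect.

## 3. Excision and Hochschild homology

Call a stack *admissible* if it is $\mathcal X=[(X\times S)/G]$ with $X$ a $G$-variety and $S$ auxiliary. Let $D^b(\mathcal X)\subset D_{qc}(\mathcal X)$ consist of the complexes with bounded cohomology, with no finiteness condition.

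Put $\mathcal I(\mathcal X)=\operatorname{Ind}\operatorname{Perf}(\mathcal X)$, and let $\Psi:\mathcal I(\mathcal X)\to D_{qc}(\mathcal X)$ be the colimit functor. Let $\mathcal I^b(\mathcal X)$ be the thick subcategory generated by the ind-objects whose terms have Tor-amplitude in a common finite interval.

For a morphism $f$, the functor $f^*$ on $\mathcal I$ commutes with $\Psi$, preserves $\mathcal I^b$, and preserves compact objects. Hence it has a colimit-preserving right adjoint, which we denote $f_\bullet$.

**Proposition 3.1.** *Let $\mathcal X$ and $\mathcal Y$ be admissible.*

(a) *For $A\in\mathcal I(\mathcal X)$ and $M\in\mathcal I^b(\mathcal X)$, we have $\operatorname{Hom}(A,M)\simeq\operatorname{Hom}(\Psi A,\Psi M)$.*

(b) *The functor $\Psi:\mathcal I^b(\mathcal X)\to D^b(\mathcal X)$ is an equivalence.*

(c) *Let $f:\mathcal Y\to\mathcal X$ be representable by quasi-compact separated schemes. Then $f_\bullet$ preserves $\mathcal I^b$, and there $\Psi f_\bullet\to f_*\Psi$ is an equivalence.*

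*Proof.* (a) For $A$ perfect and $M$ a generator of $\mathcal I^b$, this is (F5). Now take colimits in $A$, and cones and retracts in $M$.

(b) By (a), the functor is fully faithful with thick image.

First let $X=\mathbb P(V)^{\rm perf}$. Then $X\times S$ has an ample equivariant line bundle, and every representation of $G$ is a union of finite-dimensional ones. So every equivariant quasi-coherent sheaf is the cokernel of a map between direct sums of equivariant vector bundles. It is therefore a filtered colimit of finitely presented equivariant sheaves.

A finitely presented sheaf on $X\times S$ is the flat pullback of a coherent sheaf on one of the smooth schemes $\mathbb P(V)_n\times S$. It is thus perfect, of Tor-dimension at most $\dim X+\dim S$. So the image of $\mathcal I^b$ contains all quasi-coherent sheaves, and hence all of $D^b$.

In general, choose an equivariant immersion $j$ of $X$ into $\mathbb P(V)^{\rm perf}$. If $M$ is bounded, so is $j_*M$. Hence $j_*M=\Psi N$ with $N\in\mathcal I^b$. By (F1), $M\simeq j^*j_*M\simeq\Psi(j^*N)$.

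(c) Let $M\in\mathcal I^b(\mathcal Y)$. The complex $f_*\Psi M$ is bounded, so it equals $\Psi N$ with $N\in\mathcal I^b(\mathcal X)$. By (a), for every $A\in\mathcal I(\mathcal X)$,
$$\operatorname{Hom}(A,N)=\operatorname{Hom}(\Psi A,f_*\Psi M)=\operatorname{Hom}(\Psi f^*A,\Psi M)=\operatorname{Hom}(f^*A,M).$$
Thus $N=f_\bullet M$. ∎

This gives a **transfer principle**. Consider a natural transformation built from pullbacks, pushforwards, units, counits and finite limits. If it is an equivalence on $D^b$, then its counterpart on $\mathcal I$ is an equivalence. Indeed, it is one on perfect complexes by the proposition, and all the functors involved preserve colimits.

The case $S=\mathrm{pt}$ of the next result is Theorem C(1).

**Theorem 3.2.** *For a localizing invariant $E$ and an auxiliary scheme $S$, the functor $X\mapsto E^G(X\times S)$ sends abstract blow-up squares of $G$-varieties to cartesian squares.*

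*Proof.* Denote the maps in the square by $f:Y\to X$, $i:Z\to X$, $i':Z'\to Y$ and $g:Z'\to Z$. We omit the product with $S$ and the quotient by $G$ from the notation.

By Tamme's theorem [Ta, Definition 14, Theorem 18], it suffices to show that $i'_\bullet$ is fully faithful and that
$$\Phi:\mathcal I(X)\to\mathcal I(Y)\times_{\mathcal I(Z')}\mathcal I(Z)$$
is an equivalence. His proof applies equally to invariants of $k$-linear categories.

The following statements hold on $D^b$. They can be checked after forgetting the action.

- (i) The maps $i^*i_*\to\mathrm{id}$, $i'^*i'_*\to\mathrm{id}$ and $i^*f_*\to g_*i'^*$ are equivalences.
- (ii) The map $M\to f_*f^*M\times_{i_*g_*g^*i^*M}i_*i^*M$ is an equivalence.
- (iii) For $Q=\operatorname{fib}(f^*f_*\to\mathrm{id})$, the unit $Q\to i'_*i'^*Q$ is an equivalence.

Statement (i) is (F1), and (ii) follows from (F2) and the projection formula.

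For (iii), base change gives $QM=p_{2*}(J\otimes p_1^*M)$, where $J$ is the ideal of the diagonal in $Y\times_XY$. This scheme is perfect, hence reduced. It is the union of the diagonal and $p_2^{-1}Z'$. So the ideal of $p_2^{-1}Z'$ annihilates $J$, and $QM$ is a direct image from $Z'$. Now (iii) follows from (i).

Transfer (i)–(iii) to $\mathcal I$. By (i), $i'_\bullet$ is fully faithful. The right adjoint of $\Phi$ is
$$\Phi^R(M,N)=f_\bullet M\times_{i_\bullet g_\bullet i'^*M}i_\bullet N,$$
so $\Phi$ is fully faithful by (ii).

It remains to show that $\Phi^R$ is conservative. Suppose $\Phi^R(M,N)=0$. Applying $i^*$ and using (i) gives $N=0$. Hence $i'^*M=g^*N=0$, and then $f_\bullet M=0$. So $QM=M[-1]$, and (iii) gives $M\simeq i'_\bullet i'^*M=0$. ∎

**Lemma 3.3.** *For $\mathcal X=[X/G]$ with $X$ a $G$-variety, the external product $\operatorname{Perf}(\mathcal X)\otimes_k\operatorname{Perf}(\mathcal X)\to\operatorname{Perf}(\mathcal X\times\mathcal X)$ is an equivalence.*

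*Proof.* Full faithfulness is the Künneth formula for the bounded-below cosimplicial complexes in (F5). We must show that external products generate the target as a thick subcategory.

Embed $X$ in $P=\mathbb P(V)^{\rm perf}$, and let $j:X\times X\to P\times P$ be the inclusion. By transfer, $j^*j_\bullet\simeq\mathrm{id}$. So restrictions of perfect complexes from $P\times P$ generate $\mathcal I(\mathcal X\times\mathcal X)$ under colimits. They therefore generate its compact objects as a thick subcategory.

By (F4) and (F6), it remains to treat a simple representation $V'$ of $G_n\times G_n$. Choose a simple subrepresentation $V_1\subset V'$ for the first factor. Choose a simple subrepresentation $V_2\subset\operatorname{Hom}_{G_n}(V_1,V')$ for the second factor. Then $V_1\boxtimes V_2$ surjects onto $V'$. It is semisimple because $k$ is perfect, so $V'$ is a summand. ∎

*Proof of Theorem C(3).* We first recall $\varkappa$; compare [BFN, L1]. Let $m:\mathcal I(\mathcal X)\otimes_k\mathcal I(\mathcal X)\to\mathcal I(\mathcal X)$ be the tensor product, with right adjoint $m^R$. The category $\mathcal I(\mathcal X)$ is rigid. It is therefore self-dual, with coevaluation $m^R\mathcal O$ and evaluation $\operatorname{Hom}(\mathcal O,m(-))$ [GR, Chapter 1, §9]. Thus
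$$HH^G(X)=\operatorname{Hom}(\mathcal O,mm^R\mathcal O).$$
Realization in $D_{qc}$ carries $m$ to $\Delta^*$. By adjunction, the realization of $m^R\mathcal O$ maps to $\Delta_*\mathcal O$. This gives
$$\varkappa:HH^G(X)\to R\Gamma(\mathcal X,\Delta^*\Delta_*\mathcal O)=R\Gamma([\operatorname{Fix}_GX/G],\mathcal O),$$
where the equality is (F1). The construction is natural for pullback along morphisms of stacks.

By Lemma 3.3, $m=\Delta^*$ and $m^R=\Delta_\bullet$ on ind-perfect complexes. The diagonal is affine. By Proposition 3.1(c), the object $\Delta^*\Delta_\bullet\mathcal O$ lies in $\mathcal I^b$ and realizes to $\Delta^*\Delta_*\mathcal O$. Proposition 3.1(a) now shows that $\varkappa$ is an equivalence. ∎

## 4. Homotopy invariance

**Theorem 4.1.** *Let $S\to S'$ be a map of auxiliary schemes that is an equivariant torsor under an equivariant vector bundle. For every $G$-variety $X$, the map $K^G(X\times S')\to K^G(X\times S)$ is an equivalence.*

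Taking $\mathbb A^m\to\mathrm{pt}$ proves Theorem C(2).

We first work with finite type schemes. Fix a reduced $G_0$-quasi-projective scheme $X_0$, and consider auxiliary schemes on which $G_0$ acts. A *modification* is an equivariant proper map $Y_0\to X_0$, with $Y_0$ reduced and $G_0$-quasi-projective, which is an isomorphism over a dense open subset with dense preimage. Modifications form a cofiltered system. Put
$$\mathcal C(S)=\operatorname*{colim}_{Y_0}\ \operatorname{Perf}([(Y_0\times S)/G_0]).$$
Call an equivariant coherent sheaf on $Y_0\times S$ *good* if its Tor-dimension over $Y_0$ is at most one.

**Lemma 4.2.** *The category $\mathcal C(S)$ has a bounded t-structure whose heart consists of the objects represented by good sheaves.*

*Proof.* A good sheaf is a perfect complex, because $S$ is smooth.

Its derived pullback to a finer modification $Y_0'$ is again a good sheaf. Indeed, $H^{-1}$ of the pullback is locally a submodule of a flat $\mathcal O_{Y_0'}$-module, and it vanishes over a dense open subset of $Y_0'$. It is therefore zero, since $Y_0'$ is reduced.

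Next, any equivariant coherent sheaf $M$ on $Y_0\times S$ has flat strict transform over some modification. To see this, embed $S$ equivariantly in a projective space $\mathbb P$, and extend $M$ to an equivariant coherent sheaf on $Y_0\times\mathbb P$. Generic flatness gives an equivariant section of its relative Quot scheme over a dense stable open subset of $Y_0$. The reduced closure of this section is the required modification. It is $G_0$-quasi-projective because the Plücker line bundle is equivariant.

The scheme $Y_0\times S$ has the equivariant resolution property. So an equivariant perfect complex is represented by a bounded complex $P^\bullet$ of equivariant vector bundles. After pullback to a modification, the image of each differential is the strict transform of the original image. We may thus assume that all these images are flat over $Y_0$. Then the kernels are flat too, and all the sheaves $H^i(P^\bullet)$ are good.

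Define $\mathcal C^{\le0}$ and $\mathcal C^{\ge0}$ by imposing the usual conditions on all sufficiently fine modifications. Orthogonality is clear. Once $P$ has good cohomology sheaves, its usual truncations are perfect and commute with further pullback. They provide the truncation triangles. ∎

**Lemma 4.3.** *Let $\bar S$ be auxiliary, let $D\subset\bar S$ be a smooth stable divisor, and put $S=\bar S\setminus D$. Let $\mathcal C_D$ be the kernel of restriction $\mathcal C(\bar S)\to\mathcal C(S)$. Then $\mathcal C_D\to\mathcal C(\bar S)\to\mathcal C(S)$ is exact up to idempotent completion. Moreover, pushforward gives $K_i(\mathcal C(D))\cong K_i(\mathcal C_D)$ for $i\ge0$.*

*Proof.* On each modification, (F5) gives
$$\operatorname{Hom}(P|_S,Q|_S)=\operatorname*{colim}_m\operatorname{Hom}(P,Q(mD)).$$
The cones of $Q\to Q(mD)$ are supported on $D$. So the Verdier quotient by $\mathcal C_D$ embeds fully faithfully in $\mathcal C(S)$.

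An equivariant vector bundle on $Y_0\times S$ extends to an equivariant coherent sheaf on $Y_0\times\bar S$. Present the extension by vector bundles $P^{-1}\to P^0$. The object $H^0(P^\bullet)\in\mathcal C(\bar S)$ restricts to the given bundle. Vector bundles generate $\mathcal C(S)$, so the sequence is exact.

Restriction is t-exact, so $\mathcal C_D$ inherits a bounded t-structure. Pushforward from $D$ commutes with pullback along modifications, and it is t-exact. It identifies the heart of $\mathcal C(D)$ with the full subcategory of those $M\in\mathcal C_D^\heartsuit$ for which the canonical map $s:M(-D)\to M$ vanishes.

This subcategory is closed under subobjects, quotients and finite sums. Every object of $\mathcal C_D^\heartsuit$ is killed by a power of $s$, so it has a finite filtration with quotients in this subcategory. By Quillen's dévissage [Q, §5, Theorem 4], the two hearts have the same connective K-theory. By Barwick's theorem [Ba], a stable category with a bounded t-structure has the same connective K-theory as its heart. ∎

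**Lemma 4.4.** *For $S\to S'$ as in Theorem 4.1, we have $K(\mathcal C(S'))\simeq K(\mathcal C(S))$.*

*Proof.* Let the torsor correspond to an extension $0\to\mathcal V\to\mathcal E\to\mathcal O\to0$, where $\mathcal V$ has rank $r$. Then $S=\bar S\setminus D$, where $\bar S=\mathbb P(\mathcal E)$ and $D=\mathbb P(\mathcal V)$.

Apply (F6), using $\mathcal O,\dots,\mathcal O(r)$ on $\bar S$ and $\mathcal O(1),\dots,\mathcal O(r)$ on $D$. The sequences $\mathcal O(j-1)\to\mathcal O(j)\to\mathcal O_D(j)$ show that pullback and pushforward give
$$K(\mathcal C(S'))\oplus K(\mathcal C(D))\simeq K(\mathcal C(\bar S)).$$
Lemma 4.3 and the five lemma give $K_i(\mathcal C(S'))\cong K_i(\mathcal C(S))$ for $i\ge1$.

For any auxiliary $S$, the functor $\mathcal C(S)\otimes_k\operatorname{Perf}(\mathbb G_m)\to\mathcal C(S\times\mathbb G_m)$ is fully faithful. Its image generates, by (F6) and Lemma 4.3 applied to $S\times\mathbb P^1$. So it is an equivalence.

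By Bass's fundamental theorem, $K_{i-m}(\mathcal C(S))$ is therefore a natural retract of $K_i(\mathcal C(S\times\mathbb G_m^m))$. Applying the result in degrees $i\geq 1$ to $S\times\mathbb G_m^m\to S'\times\mathbb G_m^m$ gives all remaining degrees. ∎

*Proof of Theorem 4.1.* Let $\Theta(X)$ be the cofibre of the map in question. We use induction on $\dim X$, starting with the empty scheme.

By (F4), a class $\xi\in\pi_i\Theta(X)$ comes from a reduced model $X_n$ with an action of $G_n$. By Lemma 4.4, it dies on some modification $Y_n\to X_n$. So its image in $\pi_i\Theta(Y)$ is zero, where $Y$ is the perfection of $Y_n$.

Complete $Y\to X$ to an abstract blow-up square with $Z$ and $Z'$ nowhere dense. By induction, $\Theta(Z)=\Theta(Z')=0$. Theorem 3.2 gives $\Theta(X)\simeq\Theta(Y)$, so $\xi=0$. ∎

## 5. Torus actions

From now on, $\mathbb A^1$, $\mathbb G_m$ and $\mathbb P^1$ are perfected unless stated otherwise.

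Let $\Theta$ be a contravariant functor from projective $G$-varieties to a stable category. Assume that $\Theta(\emptyset)=0$ and that $\Theta$ sends abstract blow-up squares to cartesian squares. For a $G$-variety $U$, choose an equivariant open embedding in a projective $G$-variety $\bar U$, and put
$$\Theta_c(U)=\operatorname{fib}\bigl(\Theta(\bar U)\to\Theta(\bar U\setminus U)\bigr).$$

**Lemma 5.1.** *Up to equivalence, $\Theta_c(U)$ does not depend on $\bar U$. For $Z\subset U$ closed and stable, there is a fibre sequence $\Theta_c(U\setminus Z)\to\Theta_c(U)\to\Theta_c(Z)$.*

*Proof.* Two compactifications are dominated by the closure of $U$ in their product, and each projection gives an abstract blow-up square. For the fibre sequence, use $\partial\subset\partial\cup Z\subset\bar U$, where $\partial=\bar U\setminus U$. ∎

Let $T$ be a split perfect torus, put $R=\mathcal O(T)$, and let $E$ be $K(-;k)$ or $HH$. Both invariants, and the trace between them, are multiplicative [BGT].

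Let $A\subset T$ be a closed perfect subgroup acting trivially on $Y$. Decomposition into weights gives
$$E^A(Y)=E(Y)\otimes_k\mathcal O(A).\tag{1}$$
In particular $E^T(\mathrm{pt})=R$, and the trace is $R$-linear.

For a character $\chi$ of $T$, write $\mathbb G_\chi\subset\mathbb A^1_\chi\subset\mathbb P^1_\chi$ for $\mathbb G_m\subset\mathbb A^1\subset\mathbb P^1$ with $T$ acting through $\chi$. Let $I_\chi\subset R$ be the ideal of $\ker\chi$.

**Lemma 5.2.** *For every $T$-variety $U$ there are equivalences, compatible with the trace,*
$$E^T_c(U\times\mathbb A^1_\chi)\simeq E^T_c(U)\otimes_RI_\chi,\qquad E^T_c(U\times\mathbb G_\chi)\simeq E^T_c(U)\otimes_R\mathcal O(\ker\chi)[-1].$$
*Integrally, $K^T_c(U\times\mathbb A^1_\chi)$ is a sequential colimit of copies of $K_c^T(U)$.*

*Proof.* Write $\mathbb P^1_\chi=\lim P_n$, where $P_n$ is the ordinary projective line with $T$ acting through $\chi^{1/p^n}$. Let $e_n=1-[\mathcal O(-\{0\})]$ be the class of the point $0\in P_n$.

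By (F6), $E^T(X\times P_n)$ is free over $E^T(X)$ on $1$ and $e_n$. The fibre of restriction to $X\times\{\infty\}$ is free on $e_n$. The same holds for integral K-theory. Passing to the colimit gives, naturally in $X$,
$$E^T(X)\otimes_RE^T(\mathbb P^1_\chi)\simeq E^T(X\times\mathbb P^1_\chi).$$

Let $V$ be $\mathbb A^1_\chi$ or $\mathbb G_\chi$. The boundary of $U\times V$ in $\bar U\times\mathbb P^1_\chi$ is the union of $\partial U\times\mathbb P^1_\chi$ and $\bar U\times\partial V$. A cover by two closed subsets gives an abstract blow-up square. So $E_c^T(U\times V)$ is the total fibre of $E^T$ on the square formed by
$$\bar U\times\mathbb P^1_\chi,\qquad \partial U\times\mathbb P^1_\chi,\qquad \bar U\times\partial V,\qquad \partial U\times\partial V.$$
Hence $E_c^T(U\times V)\simeq E_c^T(U)\otimes_RE^T_c(V)$. The same square proves the integral assertion.

It remains to compute $E_c^T(V)$. The restriction of $e_n$ to $0$ is $u_n=1-\chi^{-1/p^n}$, and $e_n^2=u_ne_n$. Modulo $p$, the transition map sends
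$$e_n\longmapsto1-(1-e_{n+1})^p=e_{n+1}^p=u_{n+1}^{p-1}e_{n+1}.$$
If $\chi\neq1$, restriction to $0$ therefore identifies $E_c^T(\mathbb A^1_\chi)=\operatorname{colim}Re_n$ with $\bigcup_n u_nR=I_\chi$. If $\chi=1$, the transition maps vanish, and $I_\chi=0$. In both cases $E^T_c(\mathbb G_\chi)$ is the fibre of the inclusion $I_\chi\to R$. ∎

For the trivial torus, the lemma says
$$E_c(U\times\mathbb A^1)=0,\qquad E_c(U\times\mathbb G_m)\simeq E_c(U)[-1].\tag{2}$$

Let $X\subset\mathbb P(V)^{\rm perf}$ be a projective $T$-variety. Let $\Sigma$ be the finite set of subgroups of $T$ that are intersections of kernels of ratios of weights of $V$. It includes $T$. For $A\in\Sigma$, let $\partial A$ be the union of the members of $\Sigma$ strictly contained in $A$. Let $J_A\subset\mathcal O(A)$ be the ideal of $\partial A$.

**Theorem 5.3.** *For $A\in\Sigma$ there is an equivalence $E^T(X)\otimes_RJ_A\simeq E(X^A)\otimes_kJ_A$. The object $E^T(X)$ has a finite filtration with these graded pieces. The equivalences and the filtration are compatible with the trace.*

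*Proof.* Choose a weight basis of $V$, and stratify $\mathbb P(V)^{\rm perf}$ by its coordinate tori. On each of them, $T$ acts by translation through a subtorus, which is a direct factor. So $X$ has strata of the form
$$U=Y\times\mathbb G_{\chi_1}\times\dots\times\mathbb G_{\chi_r},\tag{3}$$
with $T$ acting trivially on $Y$. Every point of $U$ has stabilizer $A_U=\bigcap_i\ker\chi_i\in\Sigma$.

*Step 1: change of group.* We claim that
$$E^T(Z)\otimes_R\mathcal O(A)\to E^A(Z)\tag{4}$$
is an equivalence for every projective $T$-variety $Z$.

Its cofibre $\Theta$ satisfies proper excision by Theorem C(1). It vanishes on varieties with trivial action, by (1). If it vanishes on $Z$, then it vanishes on $Z\times\mathbb P^1_\chi$, by (F4) and (F6). So it vanishes on $\bar Y\times\prod_i\mathbb P^1_{\chi_i}$ whenever $\bar Y$ is projective with trivial action.

Using Lemma 5.1, remove first the boundary of $Y$, and then the points $0$ and $\infty$ from one factor at a time. This shows that $\Theta_c$ vanishes on all varieties of the form (3). The claim follows by stratification.

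*Step 2: concentration.* By Lemma 5.2 and (F1), a stratum (3) satisfies
$$E^T_c(U)\simeq E_c(Y)\otimes_k\mathcal O(A_U)[-r].$$
If $U\subset X\setminus X^A$, then $A\not\subset A_U$, so $A\cap A_U\subset\partial A$. By (F1),
$$\mathcal O(A_U)\otimes_RJ_A=\operatorname{fib}\bigl(\mathcal O(A_U\cap A)\to\mathcal O(A_U\cap\partial A)\bigr)=0.$$
Hence $E_c^T(X\setminus X^A)\otimes_RJ_A=0$. Together with (4) and (1), this gives
$$E^T(X)\otimes_RJ_A\simeq E^T(X^A)\otimes_RJ_A\simeq E^A(X^A)\otimes_{\mathcal O(A)}J_A\simeq E(X^A)\otimes_kJ_A.$$
These maps come from restriction and from (1), so they commute with the trace.

*Step 3: the filtration.* Enumerate $\Sigma=\{A_1,\dots,A_m=T\}$ compatibly with inclusion. Let $\mathfrak a_j$ be the ideal of $A_1\cup\dots\cup A_j$, so that $\mathfrak a_0=R$ and $\mathfrak a_m=0$. We have $A_j\cap(A_1\cup\dots\cup A_{j-1})=\partial A_j$, and sums of radical ideals in a perfect ring are radical. Therefore $\mathfrak a_{j-1}/\mathfrak a_j\cong J_{A_j}$. Tensor this filtration of $R$ with $E^T(X)$. ∎

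*Proof of Theorem B for $H=T$.* Points of finite order are dense in each $A\in\Sigma$. So $J_A\ne0$ exactly when $A$ is the smallest member of $\Sigma$ containing some point $t$ of finite order. In that case $X^A=X^t$. Conversely, every $t$ lies in a smallest member of $\Sigma$.

The filtration in Theorem 5.3 now gives sufficiency and the assertion about degrees. Tensoring the trace with $J_A$ over $R$ gives necessity. ∎

## 6. From tori to contracting groups

**Proposition 6.1.** *Let $H$ be contracting, with Borel subgroup $B=T\ltimes N$, and let $X$ be a projective $H$-variety.*

(a) *If a localizing invariant $E$ commutes with filtered colimits, then $\pi_*E^H(X)\to\pi_*E^B(X)$ is injective.*

(b) *Restriction $K^B(X)\to K^T(X)$ is an equivalence.*

(c) *Restriction $HH^B(X)\to HH^T(X)$ is an equivalence.*

*Proof.* (a) The map $q:[X_n/B_n]\to[X_n/H_n]$ is a flag variety bundle. So $q_*$ preserves perfect complexes, and $q_*\mathcal O=\mathcal O$ by Kempf vanishing. Thus $q_*q^*\simeq\mathrm{id}$, and restriction is split injective for each $n$. Pass to the filtered colimit using (F4).

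(b) Take the chain $N^i$ from (F7). Each map $B_0/N^iT_0\to B_0/N^{i+1}T_0$ is an equivariant torsor under $N^{i+1}/N^i\cong\mathbb G_a$, on which $B_0$ acts through a character. The same holds for every $B_n$. By Theorem 4.1, $K^B(X)\simeq K^B(X\times B_n/T_n)$. The colimit over $n$ is $K^B(X\times B/T)=K^T(X)$.

(c) Put $M=R\Gamma(\operatorname{Fix}_BX,\mathcal O)$. This is a bounded complex of $B$-equivariant $\mathcal O(B)$-modules. By Theorem C(3), it suffices to show that both maps in
$$R\Gamma(B,M)\longrightarrow M^T\longrightarrow R\Gamma(\operatorname{Fix}_TX,\mathcal O)^T\tag{5}$$
are equivalences.

Grade all representations by the contracting cocharacter, so that weights lie in $\mathbb Z[1/p]$. Under conjugation, the augmentation ideal $\mathfrak m\subset\mathcal O(N)$ has negative weights. Hence $\mathcal O(B)$ has weights $\le0$, and the ideal $J$ of $T\subset B$ has weights $<0$.

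Since $X_0$ is projective, $H^i(\operatorname{Fix}_{B_0}X_0,\mathcal O)$ is a finitely generated $\mathcal O(B_0)$-module. Its weights are therefore bounded above by some $c$. At level $n$ they are bounded above by $c/p^n$. The colimit $H^i(M)$ thus has weights $\le0$.

Let $V$ be a representation of $B$ with weights $\le0$. Its cohomology is computed by the $T$-invariants of the normalized cochain complex of $N$, whose $j$-th term is $V\otimes\mathfrak m^{\otimes j}$. These invariants vanish for $j>0$. So $R\Gamma(B,V)=V^T$, and the first map in (5) is an equivalence.

By (F1), the fibre of $M\to R\Gamma(\operatorname{Fix}_TX,\mathcal O)$ is $M\otimes_{\mathcal O(B)}J$. Each $H^i(M)$ has a graded free resolution with generators of weights $\le0$. So the cohomology of this fibre has only negative weights, and it has no $T$-invariants. Thus the second map in (5) is an equivalence. ∎

*Proof of Theorem B.* Let $C$ be the cofibre of $K(-;k)\to HH$. It is a localizing invariant that commutes with filtered colimits. The torus case gives $C^T(X)=0$. Parts (b) and (c) give $C^B(X)=0$, and part (a) gives $C^H(X)=0$. By Theorem C(3), $\operatorname{tr}_H$ is an equivalence.

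Parts (a) and (b) also embed $\pi_*K^H(X;k)$ in $\pi_*K^T(X;k)$. This proves the assertion about degrees. ∎

The contracting hypothesis cannot be dropped. Take $X=\mathrm{pt}$ and the jet group $H=L^1\mathbb G_m=\mathbb G_m\times\mathbb G_a$. In degree zero, the trace is the proper inclusion $\mathcal O(\mathbb G_m)\subset\mathcal O(H)$. This is why loop rotation accompanies the jet group in Theorem A.

## 7. Schubert varieties and spherical varieties

**Corollary 7.1.** *Let $H$ be contracting and let $X$ be a projective $H$-variety. Suppose that $X$ has a $T$-stable stratification whose strata are $T$-isomorphic to products $\prod_i\mathbb A^1_{\chi_i}$. Then $\operatorname{tr}_H$ is an equivalence, both sides lie in degree zero, and $K_i^H(X)=0$ for $i<0$. Moreover*
$$K_0^H(X)\otimes_{\mathbb Z}k\cong\mathcal O(\operatorname{Fix}_HX)^H.$$

*Proof.* Each $X^t$ is stratified by affine spaces. By (2) and Lemma 5.1, only the zero-dimensional strata contribute to either side of its trace, and each contributes $k$. So Theorem B applies, including its assertion about degrees.

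By Lemma 5.1 and the integral part of Lemma 5.2, $K^T(X)$ is connective. By Proposition 6.1(a) and (b), so is $K^H(X)$. Hence $\pi_0K^H(X;k)=K_0^H(X)\otimes k$. ∎

**Corollary 7.2.** *Let $k=\bar k$, let $H$ be contracting, and let $X$ be a projective $H$-variety with finitely many $B$-orbits. Then $\operatorname{tr}_H$ is an equivalence.*

*Proof.* Let $O$ be a $B$-orbit, and let $t\in T(k)$ have finite order. This order is prime to $p$. Take $y,y'\in O^t(k)$. After translating $y$ by an element of $T$, we may assume that $y'\in Ny$.

The set $\{n\in N(k):ny=y'\}$ is a torsor under $N_y(k)$, with a compatible action of $t$ by conjugation. The group $N_y(k)$ is nilpotent of $p$-power exponent, so $H^1(\langle t\rangle,N_y(k))$ is trivial. The torsor therefore has a fixed point.

It follows that $O^t$ is empty or homogeneous under $T\ltimes N^t$. The group $N^t$ is connected [Bo, 9.3]. By (F7), $X^t$ is stratified by varieties $\mathbb A^a\times\mathbb G_m^b$. Now apply (2), Lemma 5.1 and Theorem B. ∎

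### Proof of Theorem A(1) and A(2)

We use the following standard geometry of affine flag varieties [PR, Zh, BS].

- The scheme $X$ is the perfection of a projective scheme. The Iwahori group acts on it through a perfect group $T\ltimes N$ with $N$ connected unipotent.
- The $T$-fixed points of $X$ are finitely many rational points $w$. Their orbits $N/N_w$ stratify $X$.
- The ind-scheme $L\mathbf G/\mathcal P$ embeds $\mathcal P$-equivariantly in an affine Grassmannian of a general linear group. The determinant line bundle there is equivariant and ample.

Sections of a high power of this line bundle make $X$ a projective $T$-variety.

In case (2), let $H$ be one of the listed groups. Then $X$ lies in a finite disjoint union of $H$-stable Schubert varieties. The normalization of an ordinary Schubert variety is a universal homeomorphism [PR, Proposition 9.7; HR, Proposition 3.1], so it does not change the perfection. By Sumihiro's theorem [Su], a normal projective variety with an action of a smooth connected affine group embeds equivariantly in a projective space. Thus $X$ is a projective $H$-variety.

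All the listed groups are contracting. For $L^hG\rtimes\mathbb G_m^{\rm rot}$, use the cocharacter $(2\rho^\vee,d)$ with $d\gg0$.

We next check that $N/N_w$ is $T$-isomorphic to a product of lines $\mathbb A^1_\chi$. Work with a smooth model of $T\ltimes N$, and put $M_i=N_wN^i$, with $N^i$ as in (F7). The group $N^{i+1}/N^i$ is central in $N/N^i$, because $N$ has no nontrivial characters. So $M_i$ is normal in $M_{i+1}$, and the quotient is trivial or $\mathbb G_a$.

In the second case, $N/M_i\to N/M_{i+1}$ is an equivariant torsor under $\mathbb G_a$, on which $T$ acts through a character. By descending induction the base is affine. Since $T$ is linearly reductive, the torsor is equivariantly trivial. This proves the claim. In case (2), the same argument applies to $T\times\mathbb G_m^{\rm rot}$, which normalizes $N$ and fixes $w$.

Corollary 7.1 and Theorem C(2) now give (1) and the first assertion of (2).

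Finally, each map $L^iG_0/G_0\to L^{i-1}G_0/G_0$ is an equivariant torsor under the representation $\operatorname{Lie}G_0$. The proof of Proposition 6.1(b) therefore gives $K^{L^hG}(X)\simeq K^G(X)$. ∎

### Explicit descriptions of the rings

Theorem A(3) follows from parts (1) and (2) of that theorem and the next proposition. For a closed perfect subscheme $Z\subset G$, write $\operatorname{Fix}_ZX=Z\times_G\operatorname{Fix}_GX$.

**Proposition 7.3.** *Let $G_0$ be split connected reductive, and let $X$ be a projective $G$-variety.*

(a) *The torus $T$ acts trivially on $\mathcal O(\operatorname{Fix}_TX)$, and restriction gives $\mathcal O(\operatorname{Fix}_GX)^G\cong\mathcal O(\operatorname{Fix}_TX)^W$.*

(b) *If the derived group of $G_0$ is simply connected and $\mathfrak s$ is any section of $G\to G/\!/G$, restriction gives $\mathcal O(\operatorname{Fix}_GX)^G\cong\mathcal O(\operatorname{Fix}_{\mathfrak s}X)$.*

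(c) *If $X^T$ is a finite set of rational points, then $\mathcal O(\operatorname{Fix}_TX)$ is the ring of tuples $(f_x)\in\mathcal O(T)^{X^T}$ with the following property: for all $t\in T(\bar k)$, we have $f_x(t)=f_y(t)$ whenever $x$ and $y$ lie in the same connected component of $X^t_{\bar k}$.*

*Proof.* We may assume $k=\bar k$. Put $Y_Z=\operatorname{Spec}\mathcal O(\operatorname{Fix}_ZX)$. By Stein factorization, $Y_Z\to Z$ is the perfection of a finite map. Its $k$-points are the pairs $(g,c)$ with $g\in Z(k)$ and $c\in\pi_0(X^g)$.

The connected centralizer $Z_G(g)^\circ$ fixes $(g,c)$. In particular, $T$ acts trivially on the reduced scheme $Y_T$.

The $k$-points of $Y_G/\!/G$ are the closed orbits in $Y_G$. Since $Y_G\to G$ is perfectly finite, these are the orbits of the pairs $(s,c)$ with $s$ semisimple.

Both $Y_T/W$ and $Y_{\mathfrak s}$ are perfectly finite over $G/\!/G=T/W$, and hence over $Y_G/\!/G$. By (F3), for (a) and (b) it suffices to check bijectivity on $k$-points.

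(a) Surjectivity holds because every semisimple element is conjugate into $T$. For injectivity, suppose that $g$ carries $(t,c)$ to $(t',c')$, with $t,t'\in T$. Then $T$ and $g^{-1}Tg$ are maximal tori of $Z_G(t)^\circ$. Multiplying $g$ by an element of this group, which fixes $(t,c)$, we may assume that $g$ normalizes $T$.

(b) Let $g=su$ be the Jordan decomposition of a point of $\mathfrak s$. By Steinberg's connectedness theorem, $Z_G(s)$ is connected reductive. So the fibre of $Y_G/\!/G$ over the class of $s$ is $\pi_0(X^s)$.

Some cocharacter of $Z_G(s)$ contracts $u$ to $1$. Hence the map from the fibre of $Y_{\mathfrak s}$ is the map $\pi_0((X^s)^u)\to\pi_0(X^s)$ induced by inclusion. Also, $u$ lies in a connected unipotent subgroup of $Z_G(s)$. It therefore suffices to prove the following claim.

*If a connected unipotent group $U$ acts on a projective scheme, with perfection $V$, then $R\Gamma(V,\mathcal O)\simeq R\Gamma(V^u,\mathcal O)$ for every $u\in U(k)$.*

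We use induction on $\dim U$. Choose a central subgroup $C\cong\mathbb G_a$. For any closed $C$-stable $V'\subset V$, (F7) stratifies $V'\setminus V'^C$ by varieties of the form $\mathbb A^1\times Y$. So $R\Gamma(V',\mathcal O)\simeq R\Gamma(V'^C,\mathcal O)$ by (2). Apply this to $V'=V$ and $V'=V^u$. Then apply the induction hypothesis to $U/C$ acting on $V^C$.

(c) The map $T\times X^T\to Y_T$ is perfectly finite. It is surjective by Borel's fixed point theorem. By (F3), the functions on $Y_T$ are the functions on $T\times X^T$ whose two pullbacks to the fibre product over $Y_T$ agree. This fibre product is reduced, so the condition can be tested on $k$-points. ∎

Part (c) uses only the torus action. It therefore computes $K_0^T(X)\otimes k$ for every $X$ in Theorem A, including those in mixed characteristic.
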